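\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\interior}{\operatorname{int}}

\begin{document}

\title{The Large Deviations of Convex Hull Peeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the logarithmic asymptotics of the probability that the convex peeling of $m$ random points in dimension $d$ strays from the limit shape of Calder and Smart. For $\ep$ less than the height of the limit, a uniform error of size $\ep$ has probability $\exp(-(\frac{d-1}{d+1}+o(1))\,\ep\, m^{2/(d+1)}\log m)$. We also prove an algebraic rate of convergence for every convex domain and every positive H\"older density. Finally, we show that the limiting equation can have two solutions when the density is allowed to vanish.
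\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Convex hull peeling sorts a finite subset of $\R^d$ into layers by repeatedly discarding the points on the boundary of its convex hull. Barnett \cite{Ba} proposed the index of the layer as a notion of depth for multivariate data. Dalal \cite{Da} showed that $m$ uniform random points have on the order of $m^{2/(d+1)}$ layers. Calder and Smart \cite{CS} then proved that the rescaled depth converges, and that the layers move in the limit by a power of their Gaussian curvature.

The theorem of Calder and Smart bounds the probability of a fixed error by a stretched exponential. Its proof passes through a compactness argument and gives no rate of convergence. To our knowledge, neither point has been improved since. Calka and Quilan \cite{CQ1,CQ2} proved limit theorems for the first few layers, which is a different regime. Cook and Calder \cite{CC} obtained rates for nondominated sorting, whose limit is a first order equation. They suggested that similar ideas might apply to convex peeling when the limit is sufficiently smooth.

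In this paper, we find the true size of the error probability, including the constant in the exponent. We also obtain a rate of convergence, without assuming any smoothness of the limit or of the domain.

\subsection{Main Result}

Let $d\ge2$, let $U\subseteq\R^d$ be bounded, open and convex, and let $f\in C(\bar U)$ be positive. Let $X=X_m$ be a Poisson cloud in $U$ with intensity $mf$. Its layers and its height function are
\[
K_0=\bar U,\qquad K_{n+1}=\conv(X\cap\interior K_n),\qquad h_X=\sum_{n\ge1}1_{\interior K_n}.
\]
Let $h$ be the viscosity solution of
\begin{equation}\label{e.bvp}
\langle Dh,\cof(-D^2h)Dh\rangle=f^2\ \text{ in }U,\qquad h=0\ \text{ on }\partial U,
\end{equation}
and write $N=m^{2/(d+1)}$. Our starting point is the following.

\begin{theorem}[{Calder--Smart \cite[Theorem 1.2]{CS}}]\label{t.CS}
There is an $\alpha=\alpha(d)>0$ such that, for every $\ep>0$, there is a $\delta>0$ with
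\[
\P\Big[\sup_{\bar U}|N^{-1}h_X-\alpha h|>\ep\Big]\le\exp\big(-\delta(\log m)^{-2}m^{1/(3(d+1))}\big).
\]
\end{theorem}

Under the same hypotheses, we prove the sharp form of this estimate. Let $H=\alpha\max h$ be the height of the limit.

\begin{theorem}\label{t.main}
For $0<\ep<H$,
\[
\lim_{m\to\infty}\frac{1}{N\log m}\log\P\Big[\sup_{\bar U}|N^{-1}h_X-\alpha h|>\ep\Big]=-\frac{d-1}{d+1}\,\ep .
\]
For $\ep\geq H$, the limit superior is at most the right-hand side. If $x\in U$ and $0<\ep<H-\alpha h(x)$, then the same limit holds for the event $N^{-1}h_X(x)>\alpha h(x)+\ep$.
\end{theorem}

The exponent does not depend on $U$ or $f$, and it does not involve the unknown constant $\alpha$. The upper bounds come from a finite sample estimate. For $\eta>0$, let $\rho$ be the largest number in $(0,\eta^{d+1}]$ such that $|x-y|\le\rho$ implies $|f(x)-f(y)|\le\eta^2$. Set
\[
\Lambda=\rho^{-1}\log m .
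\]

\begin{theorem}\label{t.quant}
There are $C=C(d)$ and $C_*,\eta_0>0$ depending on $d,U,f$ such that, if $\eta<\eta_0$, $m\ge\max\{3,\Lambda^C\}$ and $\eta\le\ep\le1/\eta$, then
\begin{align}
\P\Big[\sup_{\bar U}(N^{-1}h_X-\alpha h)>C_*\eta+\ep\Big]&\le\Big(\Lambda^Cm^{-\frac{d-1}{d+1}}\Big)^{\ep N},\label{e.upper}\\
\P\Big[\inf_{\bar U}(N^{-1}h_X-\alpha h)<-C_*\eta\Big]&\le\exp(-m/\Lambda^C).\label{e.lower}
\end{align}
\end{theorem}

Since $X$ is empty with probability $\exp(-m\int f)$, the exponent in \eqref{e.lower} is sharp for fixed small $\eta$, up to a power of $\log m$. Letting $\eta$ depend on $m$ gives a rate of convergence.

\begin{corollary}\label{c.rate}
There is a $c=c(d)>0$ such that, if $f$ is H\"older continuous with exponent $\beta\in(0,1]$, $m$ is large, and $m^{-c\beta}\le\ep\le1$, then
\[
\P\Big[\sup_{\bar U}|N^{-1}h_X-\alpha h|>\ep\Big]\le\exp(-c\,\ep N\log m).
\]
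In particular, the error is almost surely $O(m^{-c\beta})$ along integer $m$. When $\int f=1$, this corollary and Theorem \ref{t.main} also hold for $m$ independent points with density $f$.
\end{corollary}

Calder and Smart ask whether \eqref{e.bvp} still has a unique solution when $f\ge0$ \cite[Problem 1.6]{CS}. They expect a comparison principle when the supersolution is quasi-concave, that is, has convex superlevel sets \cite[Remark 3.3]{CS}. Both statements are false, so positivity cannot simply be dropped from the theorems above.

\begin{theorem}\label{t.nonunique}
There are a bounded open convex $U\subseteq\R^2$ and a nonnegative $f\in C(\bar U)$, vanishing only on a line segment, for which \eqref{e.bvp} has two distinct continuous quasi-concave viscosity solutions.
\end{theorem}

We leave two natural questions open.

\begin{problem}
Find the optimal exponent in Corollary \ref{c.rate}. The one we obtain is small, and we do not expect it to be sharp. Our results do not identify the typical fluctuations asked for in \cite[Problem 1.5]{CS}.
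\end{problem}

\begin{problem}
Decide whether $N^{-1}h_X$ converges for every continuous $f\ge0$ and, if so, which solution of \eqref{e.bvp} it selects.
\end{problem}

\subsection{Overview of proof}

There is a cheap way to delay the peeling. Place one point in each of $\ep N$ balls of radius about $1/N$, lined up along a ray that enters the cloud. These points form a spike, which the peeling removes one point at a time. Each ball is occupied with probability about $mN^{-d}=m^{-(d-1)/(d+1)}$, and this explains the constant in Theorem \ref{t.main}.

To see that nothing is cheaper, we call a layer bad if one of its vertices lies close to many supporting hyperplanes of the previous layer. Each bad layer costs a factor of about $m^{-(d-1)/(d+1)}$. We discard the bad layers and compare the rest with all small translates of a smooth barrier. If they lag behind, then each translate is touched about $N$ times, and each contact produces a local anomaly of the cloud. A vertex of a good layer can serve only a small fraction of the translates. The number of disjoint anomalies is therefore much larger than $N\log m$, which is too expensive.

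We take from \cite{CS} the solution theory of \eqref{e.bvp} and the solution of the cell problem. Counting the contacts of a sliding family of barriers is a form of the Alexandrov--Bakelman--Pucci argument. Compare Savin \cite{Sa} and, in homogenization, Caffarelli and Souganidis \cite{CaS}. We build the barriers by mollifying solutions of concave equations, an idea due to Krylov \cite{Kr}. The asymmetry of the two tails is familiar from longest increasing subsequences; see Sepp\"al\"ainen \cite{Se} and Deuschel and Zeitouni \cite{DZ}.

\subsection{Outline}

Section \ref{s.barriers} constructs the barriers, and Section \ref{s.cell} relates them to the cell problem. Section \ref{s.peeling} proves the results on convex peeling. Section \ref{s.nonunique} proves Theorem \ref{t.nonunique}.

The constants $C$ and $c$ depend only on $d$ and may change from line to line. The constants implicit in $O(\cdot)$ may also depend on $U$ and $f$. We take $\eta_0$ so small that all of these constants are below $1/\eta$.

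\section{Smooth Barriers}\label{s.barriers}

\subsection{The limiting equation}

For a unit vector $\nu$, let $\det_\nu S$ be the determinant of the quadratic form $S$ restricted to $\nu^\perp$. As in \cite{CS}, we interpret \eqref{e.bvp} as $F(Dh,D^2h)=f^2$, where
\[
F(p,S)=|p|^2\det{}_{p/|p|}(-S)\quad\text{if $p\neq0$ and $S\le0$ on $p^\perp$},
\]
and $F=0$ otherwise. We write $F[u]=F(Du,D^2u)$. A smooth function touching a subsolution from above satisfies $F\le f^2$ at the contact point. One touching a supersolution from below satisfies $F\ge f^2$. For a matrix $E$ and a smooth nondecreasing $\sigma$,
\begin{equation}\label{e.sym}
F(E^tp,E^tSE)=(\det E)^2F(p,S),\qquad F[\sigma\circ u]=(\sigma')^{d+1}F[u].
\end{equation}

\begin{theorem}[{\cite[Theorems 3.2, 3.5 and Corollary 3.6]{CS}}]\label{t.pde}
For positive $f\in C(\bar U)$, problem \eqref{e.bvp} has a unique viscosity solution $h\in C(\bar U)$. It is quasi-concave and lies above every continuous subsolution that vanishes on $\partial U$. Its $C^{2/(d+1)}$ norm is bounded in terms of $d$, $\operatorname{diam}U$ and $\max f$.
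\end{theorem}

\subsection{Fronts}

The following definition involves a parameter $A\ge1/\eta$.

\begin{definition}
A \emph{front of duration} $b>0$ is a continuous $u:\R^d\to[-1/A,b+1/A]$ with two properties. First, the sets $L_t=\{u\ge t\}$, for $-1/A<t\le b+1/A$, are convex bodies contained in $B_A$. Second, on the band $\Sigma=\{-1/A<u<b+1/A\}$, the function $u$ is smooth and
\[
|Du|,|D^2u|,|D^3u|\le A,\qquad|Du|\ge1/A,\qquad-D^2u\ge1/A\ \text{ on }Du^\perp .
\]
The front is \emph{outer} if $F[u](x)\ge(1+\eta)f(y)^2$ for all $x\in\Sigma$ and $y\in U\cap B_{1/A}(x)$. It is \emph{inner} if $F[u](x)\le(1-\eta)f(y)^2$ for all such $x,y$, and $L_t+B_{1/A}\subseteq U$ for $t>-1/A$.
\end{definition}

A front is $A$-Lipschitz. Let $\nu=-Du/|Du|$ be its outer normal, and let $|\Omega|$ be the normalized measure of $\Omega\subseteq S^{d-1}$. For $x\in\Sigma$ and $0\le t<u(x)+1/A$, we have:
\begin{enumerate}
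\item[(F1)] $L_{u(x)-t}\subseteq\{y:(y-x)\cdot\nu(x)\le At\}$;
\item[(F2)] $L_{u(x)}$ contains a ball of radius $A^{-2}$ that touches its boundary at $x$;
\item[(F3)] $|\{y\in\Sigma:\nu(y)\in\Omega\}|\le A^C|\Omega|$.
\end{enumerate}
Indeed, the support function of $L_t$ decreases at rate $1/|Du|\le A$, and the principal curvatures lie in $[A^{-2},A^2]$. Thus (F2) is Blaschke's rolling theorem, and (F3) follows from the coarea formula.

\subsection{Regularization}

We now approximate $h$ by fronts, at a cost polynomial in $\rho$.

\begin{proposition}\label{p.fronts}
With $A=\rho^{-C}$, the following hold for every $x_0\in U$.
\begin{enumerate}
\item[(a)] If $B_{2\rho}(x_0)\subseteq U$, there is an inner front of duration $b\ge h(x_0)-O(\eta)$ with $x_0\in L_b$.
\item[(b)] If $B_{2\rho}(x_0)\subseteq U$, there is an outer front of duration $b\le h(x_0)+O(\eta)$ with $\bar U\subseteq L_0$ and $L_b\subseteq\{(x-x_0)\cdot e\le2\rho\}$ for some unit vector $e$.
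\item[(c)] For every unit vector $e$, there is an outer front of duration $\eta$ with $\bar U\cap\{(x-x_0)\cdot e\le2\rho\}\subseteq L_0$ and $x_0\notin L_\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may take $x_0=0$. For (c), truncate the function
\[
u(x)=\gamma\rho^{-\frac{d-1}{d+1}}\big(\rho^{-1}+\gamma\rho-|x+\rho^{-1}e|\big),
\]
where $\gamma=O(1)$ is large. It has $F[u]\ge2^{1-d}\gamma^{d+1}$ on its band, it is nonnegative on $\bar U\cap\{x\cdot e\le2\rho\}$, and $u(0)=O(\eta^2)$. We turn to (a) and (b).

\medskip
Step 1. We describe the level sets by convex functions. Let $W_t=\{h\ge t\}$ and $T=\min_{\bar B_\rho}h$. The H\"older estimate gives $h(0)-O(\eta^2)\le T\le h(0)$.

For small $\gamma=1/O(1)$, a paraboloid with Hessian $-2\gamma I$ and vertex in $U$ has $F<f^2$ in $U$, so it cannot touch $h$ from below. Hence
\begin{equation}\label{e.growth}
B_a(y)\subseteq W_t\quad\Longrightarrow\quad h(y)\ge t+\gamma a^2 .
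\end{equation}
In particular, $T\ge\gamma\rho^2$ and $\partial W_t=\{h=t\}$. For $0\le t\le T$ we have $B_\rho\subseteq W_t$, and so $(1-\lambda)W_t\subseteq W_{t+\gamma(\lambda\rho)^2}$ for $0<\lambda<1$.

Let $p(\xi,t)$ be the gauge function and $s(\xi,t)$ the support function of $W_t$, for $0\le t\le T$. Both are convex, $1$-homogeneous and $1/\rho$-Lipschitz in $\xi$. In $t$, the first increases and the second decreases. The last inclusion shows that both $w=p$ and $w=s$ satisfy
\begin{equation}\label{e.time}
|w(\xi,t)-w(\xi,t')|=O(\rho^{-2}|\xi|\,|t-t'|^{1/2}).
\end{equation}

\medskip
Step 2. We transfer the equation to $p$ and $s$. Let $0<t<T$, let $\nu$ be a unit vector with $\nu\cdot\xi>0$, and let $\psi$ be smooth. Here $D$ acts only on $\xi$. We claim that
\begin{align}
\psi_t^{d+1}&\le p^{2d+2}(\nu\cdot\xi)^{-2}f(\xi/p)^{-2}\det{}_\nu D^2\psi,\label{e.p}\\
(-\psi_t)^{d+1}\det{}_\nu D^2\psi&\ge(\nu\cdot\xi)^2f(D\psi)^{-2}\label{e.s}
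\end{align}
hold at $(\xi,t)$ if $\psi$ touches $p$, respectively $s$, from above there.

In both cases $D^2\psi\ge0$. We may replace $\psi$ by the $1$-homogeneous extension of its restriction to $\xi+\nu^\perp$. Then $D^2\psi\,\xi=0$, so $(\nu\cdot\xi)^{-2}\det_\nu D^2\psi$ does not depend on $\nu$. Both inequalities are also invariant under scaling $\xi$.

For \eqref{e.p}, we may thus assume $p(\xi,t)=1$, $\psi_t>0$ and $\nu=D\psi/|D\psi|$, so that $\nu\cdot\xi=1/|D\psi|$. The function $\phi$ defined by $\psi(x,\phi(x))=1$ touches $h$ from below at $\xi$. Hence
\[
f^2\le F[\phi]=\psi_t^{-(d+1)}|D\psi|^2\det{}_\nu D^2\psi,
\]
which is \eqref{e.p}.

For \eqref{e.s}, assume $\nu=\xi$, and note that $\psi_t\le0$ and $x=D\psi(\xi,t)\in\partial W_t$. If \eqref{e.s} fails, then for small $\lambda>0$ it also fails for
\[
\tilde\psi(\xi',t')=\psi(\xi',t')+\lambda(|\xi'|-\xi\cdot\xi')-\lambda(t'-t)|\xi'| .
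\]
Since $\tilde\psi_t<0$ and $D^2\tilde\psi>0$ on $\xi^\perp$, the map $(\omega,t')\mapsto D\tilde\psi(\omega,t')$ is a local diffeomorphism from $S^{d-1}\times\R$ onto a neighborhood of $x$. Let $\phi$ be the time component of its inverse. Near $x$,
\[
F[\phi]=\big((-\tilde\psi_t)^{d+1}\det{}_\omega D^2\tilde\psi\big)^{-1}>f^2 .
\]
If $y=D\tilde\psi(\omega,t')\ne x$ and $t'\le t$, then $y\cdot\omega=\tilde\psi(\omega,t')>s(\omega,t')$, so $h(y)<\phi(y)$. Also $h(x)=\phi(x)=t$. Therefore, for small $\lambda'>0$, the function $h-\phi-\lambda'/(t-\phi)$ has a local maximum in $\{\phi<t\}$ near $x$. By \eqref{e.sym}, this contradicts the subsolution property of $h$.

\medskip
Step 3. We mollify. Set $\delta=\rho^2$ and $\mu=\delta^{6d}$. Let $\chi(\xi,t)$ be the product of radially decreasing mollifiers of radius $\mu$ in $\xi$ and $\mu^4$ in $t$. For $w\in\{p,s\}$, let $\bar w=w*\chi$. We only use times $t\in[2\mu^4,T-2\mu^4]$. By \eqref{e.time} and Euler's identity, for $|\xi|=O(1)$,
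\begin{equation}\label{e.close}
\bar w=w+O(\delta^4),\qquad\xi\cdot D\bar w=w+O(\delta^4).
\end{equation}
We claim that, when $\nu\cdot\xi>\mu$,
\begin{align}
\bar p_t^{\,d+1}&\le\sup\big[p^{2d+2}(\nu\cdot\xi)^{-2}f(\xi/p)^{-2}\big]\det{}_\nu D^2\bar p,\label{e.pbar}\\
\big((-\bar s_t)^{d+1}\det{}_\nu D^2\bar s\big)^{1/(2d)}&\ge\big((\nu\cdot\xi)/f(Ds)\big)^{1/d}*\chi,\label{e.sbar}
\end{align}
where the supremum is over the support of the mollifier centered at $(\xi,t)$.

To see this, replace $w$ by its sup-convolution in $(\xi,t)$. This is convex in $\xi$, monotone in $t$, and locally semiconvex. It is twice differentiable almost everywhere, and at each such point its second order jet is a superjet of $w$ at a nearby point \cite[Appendix]{CIL}. It therefore satisfies \eqref{e.p} or \eqref{e.s} almost everywhere, with the coefficients evaluated at the nearby point. Its time derivative has no singular part, and the singular part of its Hessian is nonnegative. The functions
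\[
S\mapsto(\det S)^{1/(d+1)}\quad\text{and}\quad(\tau,S)\mapsto(\tau^{d+1}\det S)^{1/(2d)}
\]
are concave and nondecreasing in $\tau\ge0$ and in $(d-1)\times(d-1)$ matrices $S\ge0$. We convolve with $\chi$ and apply Jensen's inequality. The sup-convolutions converge locally uniformly, and their gradients in $\xi$ converge almost everywhere. Passing to the limit proves the claim.

\medskip
Step 4. We prove (b). Let
\[
\hat p(x,t)=(1-\delta)\bar p(x,t)+\delta^2|x|^2+\delta^3t,
\]
and define $\phi$ by $\hat p(x,\phi(x))=1$. On $\{\hat p=1\}$, \eqref{e.close} gives $p=1+O(\delta)$ and $x\cdot D\hat p=1+O(\delta)$. In particular, $1/O(1)\le|D\hat p|\le2/\rho$. Put
\[
\nu=D\hat p/|D\hat p|,\qquad G=(|D\hat p|^2\det{}_\nu D^2\hat p)^{1/(d+1)}\ge\delta^2/O(1).
\]
Then $\nu\cdot x=(1+O(\delta))/|D\hat p|\geq\rho/3$. The points at which $f$ is evaluated in \eqref{e.pbar} lie within $O(\delta)$ of $x$. So, for $y\in U\cap B_\delta(x)$,
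\[
\hat p_t\le\bar p_t+\delta^3\le(1+O(\eta^2))f(y)^{-2/(d+1)}G .
\]
Hence $F[\phi]=(G/\hat p_t)^{d+1}\ge(1-O(\eta^2))f(y)^2$.

The derivatives of $\hat p$ of order one to three are bounded by $\rho^{-C}$, while $\hat p_t\ge\delta^3$ and $D^2\hat p\ge2\delta^2$. After truncation, $u=(1+\eta)(\phi-3\mu^4)$ is thus an outer front of duration $b=(1+\eta)(T-6\mu^4)$.

By \eqref{e.time} and \eqref{e.close}, we have $\bar U\subseteq L_0$ and $L_b\subseteq2W_T$. A minimum point of $h$ on $\bar B_\rho$ lies on $\partial W_T$. So $W_T\subseteq\{x\cdot e\le\rho\}$ for some unit vector $e$, and (b) follows.

\medskip
Step 5. We prove (a). For $\omega\in S^{d-1}$, let
\[
\ell(\omega,t)=(1-\delta)\bar s(\omega,t)+\delta^2-\delta^3t .
\]
With $\nabla$ the derivative on the sphere, \eqref{e.close} gives
\begin{equation}\label{e.radii}
R:=\nabla^2\ell+\ell I\ge(1-\delta)D^2\bar s|_{\omega^\perp}+\tfrac12\delta^2I,\qquad-\ell_t=(1-\delta)|\bar s_t|+\delta^3 .
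\end{equation}
So $\ell(\cdot,t)$ is the support function of a smooth uniformly convex body, and these bodies shrink strictly. They contain $0$, and their $\delta^2$-neighborhoods lie in $U$. The boundary point with normal $\omega$ is
\[
x=\nabla\ell+\ell\omega=D\bar s(\omega,t)+O(\delta).
\]
Define $\phi(x)=t$. Then $F[\phi](x)=((-\ell_t)^{d+1}\det R)^{-1}$. We claim that this is at most $(1+O(\eta^2))f(y)^2$ for $y\in U\cap B_\delta(x)$.

Suppose first that $\tr D^2\bar s(\omega,t)>\delta^{-5d}$. The measure $D^2s$ annihilates $\xi$, so $\omega\cdot D^2\bar s\,\omega\le\mu^2\tr D^2\bar s$. At least half of the trace therefore comes from $\omega^\perp$. By \eqref{e.radii},
\[
(-\ell_t)^{d+1}\det R\ge c\,\delta^{3(d+1)-5d+2(d-2)}=c/\delta,
\]
and the claim holds.

Suppose instead that $\tr D^2\bar s(\omega,t)\le\delta^{-5d}$. A radially decreasing mollifier $\chi_0$ of radius $\mu$ satisfies the Poincar\'e inequality
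\[
\int\Big|g-\int g\chi_0\Big|\chi_0\le C\mu\int|Dg|\chi_0 .
\]
This follows by integrating along segments, since $\chi_0(\xi)\chi_0(\xi')\le\|\chi_0\|_\infty\chi_0(\xi'')$ for $\xi''\in[\xi,\xi']$. Apply it to $Ds(\cdot,t')$ for each $t'$, and use \eqref{e.time} to compare the means at different times. The $\chi$-average of $|Ds-D\bar s(\omega,t)|$ is then at most
\[
C\mu\delta^{-5d}+O(\mu\rho^{-2})=O(\delta^2).
\]
So $|Ds-y|\le\rho$ outside a set of $\chi$-measure $\eta^2$. The claim now follows from \eqref{e.sbar} with $\nu=\omega$ and from \eqref{e.radii}.

By \eqref{e.radii} and the inverse function theorem, the truncation of $u=(1-\eta)(\phi-3\mu^4)$ is a front with $A=\rho^{-C}$. It is inner and has duration $(1-\eta)(T-6\mu^4)$.
\end{proof}

\section{The Cell Problem}\label{s.cell}

\subsection{Peeling a paraboloid}

Write $y=(y',y_d)$, and let $\varphi(y)=y_d-\frac12|y'|^2$ and $P=\{\varphi>0\}$. For $Y\subseteq P$, define
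\[
V_0=P,\qquad V_{j+1}=\interior\big(\conv(Y\cap V_j)+[0,\infty)e_d\big),\qquad g_Y=\sum_{j\ge1}1_{V_j}.
\]
The function $g_Y$ is nondecreasing in $Y$ and in the direction $e_d$. In the coordinates $(y',\varphi(y))$, it is the semiconvex height function of \cite{CS}. The next statement is \cite[Theorem 2.12]{CS}, with the parameter $t=r^{1/4}$.

\begin{theorem}[Calder--Smart]\label{t.cell}
There is a $C_0=C_0(d)\ge2$ with the following property. Let $r\ge C$, let
\[
Q=\{|y'|<C_0r,\ 0<\varphi<C_0r\},\qquad\Gamma=\{|y'|<r,\ \varphi=r\},
\]
and let $Y$ be a Poisson cloud of unit intensity in $Q$. Then each of the events
\begin{gather}
\sup_\Gamma g_{Y\cup(P\setminus Q)}\ge\alpha r+r^{4/5},\label{e.deep}\\
\inf_\Gamma g_Y\le\alpha r-r^{4/5}\label{e.shallow}
\end{gather}
has probability at most $C\exp(-cr^{1/6})$.
\end{theorem}

From now on, fix $A$ as in Proposition \ref{p.fronts} and $r=\lceil\Lambda^7\rceil$. Since $m\ge\Lambda^C$, we may assume that $N$ exceeds any given power of $\Lambda$. We also have $r^{1/5}\gg1/\eta$ and $r^{1/6}\gg\log m$. Let $y_d^*=(C_0r)^2$. The set $Q$ lies below the plane $\{y_d=y_d^*\}$, and $P\cap\{y_d\le y_d^*\}\subseteq B_{r^3/2}$.

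\subsection{Frames}

A \emph{frame} is an invertible affine map
\[
a(y)=x_a+E(N^{-1/2}y',N^{-1}y_d),
\]
where the entries of $x_a$ and $E$ lie in $N^{-2}\Z\cap[-N,N]$. There are at most $N^C$ frames. The cloud $a^{-1}X$ has intensity $|\det E|\,f\circ a$ on $a^{-1}U$. We call $a$ \emph{sparse} if this is at most $1$ on $Q\cap a^{-1}U$. We call $a$ \emph{dense} if $a(Q)\subseteq U$ and it is at least $1$ on $Q$.

For a front $u$ and a shift $q\in B_{A^{-3}}$, we write
\[
v_q=\alpha N\,u(\cdot-q).
\]
Note that $|u(\cdot-q)-u|\le A^{-2}$. In the next lemma, upper signs refer to outer fronts and lower signs to inner fronts.

\begin{lemma}\label{l.frame}
Let $u$ be an outer (inner) front of duration $b$, and suppose $-\frac1{2A}\le u(x-q)\le b+\frac1{2A}$. Put $\kappa_\pm=(1\pm\eta/2)^{1/(d+1)}$ and $r_*=r\mp1$. There is a sparse (dense) frame $a$ such that $|a^{-1}x-r_*e_d|\le\frac12$,
\begin{equation}\label{e.taylor}
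|v_q(a(y))-v_q(x)-\alpha\kappa_\pm(\varphi(y)-r_*)|\le1\quad\text{for }|y|\le r^3,
\end{equation}
and every $z\in a(Q)$ satisfies
\begin{equation}\label{e.box}
|z-x|\le\Lambda^CN^{-1/2},\qquad|(z-x)\cdot\nu(x-q)|\le\Lambda^CN^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Evaluate the derivatives of $u$ at $x-q$. Choose $E$ so that $E^tDu=\kappa_\pm e_d$ and $E^tD^2uE=-\kappa_\pm I$ on $e_d^\perp$, with last column parallel to $Du$. Then $|E|,|E^{-1}|\le A^C$. Choose $x_a$ so that $a(r_*e_d)=x$.

Taylor's formula gives \eqref{e.taylor} with error $\Lambda^CN^{-1/2}$, and \eqref{e.box} is immediate. By \eqref{e.sym}, $(\det E)^2=(1\pm\eta/2)/F[u]$. This gives the required bound on the intensity, with a relative margin of $c\eta$. All the conclusions survive rounding $x_a$ and $E$ to the grid.
\end{proof}

\section{Convex Peeling}\label{s.peeling}

\subsection{Tips}

Let $\Delta=Ar^2/N$ and $\theta=\Lambda^{-C_1}$, where $C_1=C_1(d)$ is chosen in the proof of Proposition \ref{p.outer}. For a compact convex set $K$ and $z\in K$, define
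\[
\Omega_K(z)=\Big\{\omega\in S^{d-1}:\max_{x\in K}(x-z)\cdot\omega\le\Delta\Big\}.
\]
We call $z$ a \emph{tip} of $K$ if $|\Omega_K(z)|\ge\theta$. A layer $K_j$, $j\ge1$, is \emph{bad} if one of its vertices is a tip of $K_{j-1}$, and \emph{good} otherwise.

\begin{lemma}\label{l.bad}
Any $j$ prescribed layers are all bad with probability at most $(\Lambda^Cm^{-(d-1)/(d+1)})^j$.
\end{lemma}

\begin{proof}
If $\omega\in\Omega_K(z)\cap\Omega_K(z')$, then $|(z-z')\cdot\omega|\le\Delta$. Hence
\[
|\Omega_K(z)\cap\Omega_K(z')|\le C\Delta/|z-z'| .
\]
If $\lceil2/\theta\rceil$ tips were at mutual distance at least $C\Delta\theta^{-2}$, with $C$ large, then the union of their sets $\Omega_K$ would have measure greater than $1$. So the tips of $K$ are covered by $2/\theta$ balls of radius $C\Delta\theta^{-2}$. Their total volume is at most $\Lambda^CN^{-d}$.

The layers $K_1,\dots,K_i$ do not change if we add or remove points in $\interior K_i$. Thus $\bar U\setminus\interior K_i$ is a stopping set. By the strong Markov property \cite{Zu}, given $X\setminus\interior K_i$, the cloud $X\cap\interior K_i$ is Poisson with intensity $mf$ on $\interior K_i$. So, given the first $i$ layers, $K_{i+1}$ is bad with probability at most $m\Lambda^CN^{-d}\max f$. Since $mN^{-d}=m^{-(d-1)/(d+1)}$, the lemma follows by iteration.
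\end{proof}

A \emph{blunt chain} of length $k$ is a sequence of nonempty compact convex sets $\Pi_0\supseteq\dots\supseteq\Pi_k$ with the following property. For $i\ge1$, the set $\Pi_i$ is a polytope whose vertices lie in $X\cap\interior\Pi_{i-1}$ and are not tips of $\Pi_{i-1}$. Enlarging $K$ shrinks $\Omega_K(z)$. Therefore $\bar U$, followed by the nonempty good layers, is a blunt chain.

\subsection{Witnesses}

Let $M=r^{d+1}$. A set $Y$ of at most $M$ points is a \emph{witness} if there is a sparse frame $a$ such that $Y\subseteq a(Q)$, and either $\#Y=M$ or $a^{-1}Y$ satisfies \eqref{e.deep}. Let $\mathcal G^+$ be the event that $X$ does not contain $J=\lceil8M\Lambda N\rceil$ pairwise disjoint witnesses.

\begin{lemma}\label{l.witness}
The event $\mathcal G^+$ fails with probability at most $2\exp(-2\Lambda N)$.
\end{lemma}

\begin{proof}
We have $|Q|\le Cr^d$. By monotonicity and Theorem \ref{t.cell}, the probability that $X$ contains any witness is at most
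\[
N^C\big(C\exp(-cr^{1/6})+e^{-r}\big)\le\tfrac12 .
\]
In particular, witnesses are nonempty. Partition $U$ by a fine grid of cubes, and view $X$ as a point of the corresponding product space. Talagrand's inequality \cite[Theorem 4.1.1]{Ta} states that the convex distance to an event of probability at least $\frac12$ is at least $t$ with probability at most $2e^{-t^2/4}$. Here the convex distance is the supremum of the weighted Hamming distances over weights of unit Euclidean norm.

Suppose that $X$ contains $J$ disjoint witnesses and has at most one point in each cube. A configuration with no witness must differ from $X$ in at least one cube of each witness. Giving these cubes weight $(JM)^{-1/2}$ shows that the convex distance from $X$ to the set of such configurations is at least $(J/M)^{1/2}$. Let the mesh of the grid tend to zero.
\end{proof}

\subsection{Comparison lemmas}

We first show that a blunt chain keeps up with every outer front.

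\begin{proposition}\label{p.outer}
On the event $\mathcal G^+$, the following holds for every outer front of duration $b$ and every blunt chain of length $k\ge\alpha N(b+\eta)$. If $\Pi_0\subseteq L_0$, then $\Pi_k\subseteq L_b$.
\end{proposition}

\begin{proof}
Suppose that $\min_{\Pi_k}u<b$. We construct $J$ disjoint witnesses. Let $n=\lfloor\alpha\kappa_+(r-1)\rfloor-1$, and note that $n-1\ge\alpha r+r^{4/5}$.

\medskip
Step 1. We find many contacts for each shift. For $q\in B_{A^{-3}}$, consider the lag
\[
G_i=i-\min_{\Pi_i}v_q .
\]
The minima are nondecreasing in $i$ and lie in $\alpha N[-A^{-2},b+A^{-2}]$. Hence $G_i-G_{i-1}\le1$ and $G_k-G_0\ge\alpha N\eta/2$. Call $i\ge n$ a \emph{record} for $q$ if $G_i>G_j$ for all $j<i$. Every $q$ has at least $\alpha N\eta/4$ records.

If $i$ is a record and $x$ minimizes $v_q$ on $\Pi_i$, then $G_i>G_{i-n}$ reads
\begin{equation}\label{e.record}
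v_q>v_q(x)-n\quad\text{on }\Pi_{i-n}.
\end{equation}

\medskip
Step 2. We attach a witness to each record. Let $a$ be the sparse frame that Lemma \ref{l.frame} provides at $x$. For $0\le j\le n$, set
\[
\Pi_j'=a^{-1}\Pi_{i-n+j}\cap\{y_d\le y_d^*\}.
\]
By \eqref{e.taylor} and \eqref{e.record},
\[
\Pi_0'\cap\bar B_{r^3}\subseteq P\cap\{y_d\le y_d^*\}\subseteq B_{r^3/2}.
\]
As $\Pi_0'$ is convex and contains $a^{-1}x$, it follows that $\Pi_0'\subseteq P$.

Let $Y$ be the set of vertices of $\Pi_{i-n+1},\dots,\Pi_i$ that lie in $a(Q)$, and let $V_j$ be the layers of $Y'=a^{-1}Y\cup(P\setminus Q)$. For $j\ge1$, each vertex of $\Pi_j'$ is either the preimage of a vertex of $\Pi_{i-n+j}$ or lies on the plane $\{y_d=y_d^*\}$. In both cases it belongs to $Y'$. Since the chain is strictly nested, we also have
\[
\Pi_{j+1}'\subseteq\interior(\Pi_j'+[0,\infty)e_d).
\]
By induction, $\Pi_j'\subseteq V_{j-1}$ for $1\le j\le n$. Thus $g_{Y'}(a^{-1}x)\ge n-1$. Since $a^{-1}x$ lies below a point of $\Gamma$, the set $a^{-1}Y$ satisfies \eqref{e.deep}. So either $Y$ is a witness, or $\#Y>M$ and any $M$ of its points form one. Call this witness $Y(q,i)$.

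\medskip
Step 3. We show that each point is used rarely. A point $z$ is a vertex of at most one $\Pi_j$ with $j\ge1$. If $z\in Y(q,i)$, then $j\le i<j+n$. Moreover, \eqref{e.taylor} and \eqref{e.record} give
\[
v_q\ge v_q(z)-Cr\quad\text{on }\Pi_{j-1}\subseteq\Pi_{i-n}.
\]
By (F1), it follows that $\nu(z-q)\in\Omega_{\Pi_{j-1}}(z)$. The chain is blunt, so (F3) confines $q$ to a set of volume at most $A^C\theta$.

Give the pairs $(q,i)$ the product of Lebesgue and counting measure. The records have measure at least $c\eta NA^{-3d}$. Those whose witness contains a given point lie in a set of measure at most $nA^C\theta$.

Choose a maximal disjoint family among the witnesses $Y(q,i)$, with $J'$ members. Every $Y(q,i)$ meets their union, which has at most $J'M$ points. Therefore
\[
c\eta NA^{-3d}\le J'MnA^C\theta .
\]
The constants here do not depend on $C_1$. Taking $C_1$ large gives $J'\ge J$, which contradicts $\mathcal G^+$.
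\end{proof}

For inner fronts there is no need to discard any layers. We say that a dense frame \emph{fails} if $a^{-1}X\cap Q$ satisfies \eqref{e.shallow}.

\begin{proposition}\label{p.inner}
Outside an event of probability $\exp(-m/\Lambda^C)$, the following holds for every inner front of duration $b$. If $0\le k\le\alpha N(b-\eta)$, then $L_b\subseteq\interior K_k$.
\end{proposition}

\begin{proof}
By Theorem \ref{t.cell}, the failure probabilities of all dense frames sum to at most $1/e$. Frames with disjoint boxes $a(Q)$ fail independently. So the probability that there are $j$ failing frames with pairwise disjoint boxes is at most $e^{-j}$. We suppose that $L_b\not\subseteq\interior K_k$, and find $m/\Lambda^C$ such frames.

\medskip
Step 1. We define the contacts. Put $K_j=\bar U$ for $j<0$. If a layer is empty, replace it by a single point of the previous one. Interpolate between integer times by Minkowski combinations. This gives a continuous decreasing family of compact convex sets $K_\tau$. For $q\in B_{A^{-3}}$ and $t\in[0,\eta/2]$, consider the moving body
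\[
L(\tau)=L_{t+\tau/(\alpha N)}+q .
\]
We have $L(\tau)\subseteq U$ for $-Cr\le\tau\le0$, while $L(k)\supseteq L_b$. So there is a first time $\tau=\tau(q,t)\in(0,k]$ at which $L(\tau)\not\subseteq\interior K_\tau$. At that time $L(\tau)\subseteq K_\tau$, and the two boundaries share a point $x$. Note that $\tau(q,t)$ is nondecreasing in $t$.

\medskip
Step 2. We show that the dense frame $a$ provided by Lemma \ref{l.frame} at $x$ fails. Let $n=\lceil\alpha\kappa_-(r+1)\rceil+2$, so that $n\le\alpha r-r^{4/5}$. Put
\[
K_j'=a^{-1}K_{\lceil\tau\rceil-n+j}\quad\text{for }0\le j<n,\qquad K_n'=a^{-1}K_\tau .
\]
Then $K_j'\supseteq\conv(a^{-1}X\cap\interior K_{j-1}')$ for $1\le j\le n$.

By the minimality of $\tau$, the interior of $a(K_0')$ contains $\{v_q\ge v_q(x)-n+1\}$. Thus \eqref{e.taylor} gives $Q\subseteq\interior K_0'$. Each $a(K_j')$ contains $L(\tau)=\{v_q\ge v_q(x)\}$. By \eqref{e.taylor} again, each $K_j'$ therefore contains the disc $\{|y'|\le C_0r,\ y_d=y_d^*\}$, which lies directly above $Q$.

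Let $V_j$ be the layers of $a^{-1}X\cap Q$. By convexity and induction,
\[
V_j\cap\{y_d<y_d^*\}\subseteq\interior K_j'\quad\text{for }1\le j\le n .
\]
Since $x\in\partial K_\tau$, we get $a^{-1}x\notin V_n$. As $a^{-1}x$ lies above a point of $\Gamma$, this implies \eqref{e.shallow}.

\medskip
Step 3. We bound the overlaps. Suppose that the boxes of $(q,t)$ and $(q',t')$ meet. Let $x,x'$ be the contact points, $\tau,\tau'$ the contact times, and $\nu=\nu(x-q)$ and $\nu'=\nu(x'-q')$ the normals. By \eqref{e.box}, we have $|x-x'|\le\Lambda^CN^{-1/2}$ and
\begin{equation}\label{e.overlap}
|(x'-x)\cdot\nu|+|(x'-x)\cdot\nu'|\le\Lambda^CN^{-1}+\Lambda^CN^{-1/2}|\nu-\nu'| .
\end{equation}
Suppose $\tau\le\tau'$. The ball given by (F2) at $x'$ lies in $K_{\tau'}\subseteq K_\tau$, and $\nu$ is an outer normal to $K_\tau$ at $x$. Hence
\[
(x'-x)\cdot\nu+\tfrac12A^{-2}|\nu-\nu'|^2\le0 .
\]
Together with \eqref{e.overlap}, this gives $|\nu-\nu'|\le\Lambda^CN^{-1/2}$. The case $\tau'\le\tau$ is symmetric.

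Now fix $(q,t)$. We have shown that $|\nu(x-q')-\nu|\le\Lambda^CN^{-1/2}$. By (F3), this confines $q'$ to a set of volume $\Lambda^CN^{-(d-1)/2}$. By \eqref{e.overlap} and Taylor's formula, the quantity
\[
u(x'-q')=t'+\tau(q',t')/(\alpha N)
\]
lies within $\Lambda^C/N$ of $u(x-q')$. Since $\tau(q',\cdot)$ is nondecreasing, for each $q'$ this confines $t'$ to an interval of length $\Lambda^C/N$.

Thus the pairs whose box meets a given one lie in a set of measure $\Lambda^CN^{-(d+1)/2}=\Lambda^C/m$. The set of all pairs has measure $c\eta A^{-3d}$. A maximal disjoint family of boxes therefore has at least $m/\Lambda^C$ members.
\end{proof}

\subsection{Deviation bounds}

We now combine the fronts with the comparison lemmas.

\begin{proof}[Proof of Theorem \ref{t.quant}]
Let $x_0\in U$. If $B_{2\rho}(x_0)\not\subseteq U$, then $h(x_0)=O(\eta^2)$ and the lower bound is trivial at $x_0$. Otherwise, Propositions \ref{p.fronts}(a) and \ref{p.inner} give $h_X(x_0)\ge(\alpha h(x_0)-O(\eta))N$. The exceptional event does not depend on $x_0$, so this proves \eqref{e.lower}.

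For \eqref{e.upper}, work on $\mathcal G^+$ and consider a blunt chain with $\Pi_0=\bar U$ whose members all contain $x_0$. By Propositions \ref{p.fronts}(b) and \ref{p.outer}, after $(\alpha h(x_0)+O(\eta))N$ steps the chain lies in a half-space $\{(x-x_0)\cdot e\le2\rho\}$. If $B_{2\rho}(x_0)\not\subseteq U$, this holds from the start. By Propositions \ref{p.fronts}(c) and \ref{p.outer}, the chain would exclude $x_0$ after $\lceil2\alpha\eta N\rceil$ further steps. So its length is at most $(\alpha h(x_0)+C_*\eta)N$.

Suppose that $h_X(x_0)>(\alpha h(x_0)+C_*\eta+\ep)N$ for some $x_0$. Applying this bound to the good layers shows that at least $j=\lceil\ep N\rceil$ of the first $k=\lceil(H+C_*\eta+\ep)N\rceil+1$ layers are bad. We have $\binom kj\le(ek/j)^j\le\Lambda^{Cj}$. By Lemmas \ref{l.bad} and \ref{l.witness}, the probability in \eqref{e.upper} is at most
\[
\big(\Lambda^Cm^{-\frac{d-1}{d+1}}\big)^{\lceil\ep N\rceil}+2\exp(-2\Lambda N).
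\]
Since $\ep\le1/\rho$, the second term is at most $m^{-\ep N}$. Increasing $C$ gives \eqref{e.upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
For fixed $\eta$, the quantity $\Lambda$ is a constant multiple of $\log m$, and $m/\Lambda^C\gg N\log m$. The upper bounds follow from Theorem \ref{t.quant} by sending $m\to\infty$ and then $\eta\to0$.

It remains to prove the lower bound at a point $x\in U$ with $\alpha h(x)+\ep<H$. The uniform statement then follows by taking $x$ near $\partial U$. Fix $\gamma>0$ with $\alpha h(x)+\ep+3\gamma<H$, and let
\[
k_0=\max\{0,\lfloor(\alpha h(x)-\gamma)N\rfloor\},\qquad k_1=\lceil(\alpha h(x)+\ep+\gamma)N\rceil,\qquad k=k_1-k_0 .
\]
Let $x_*$ be a maximum point of $h$. Choose a closed ball $B^*\subseteq U$ centered at $x_*$ on which $\alpha h>\alpha h(x)+\ep+2\gamma$. Choose $x_0$ slightly beyond $x$ on the ray from $x_*$ through $x$, and a closed ball $B^0\subseteq U$ centered at $x_0$ on which $\alpha h>\alpha h(x)-\gamma/2$. By \eqref{e.lower}, for large $m$ the event
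\[
\mathcal E=\{B^0\subseteq\interior K_{k_0}\text{ and }B^*\subseteq\interior K_{k_1}\}
\]
has probability at least $\frac12$.

Let $x_0,x_1,\dots,x_k=x$ be equally spaced. The spacing is of order $1/N$. For a small $\lambda>0$ independent of $m$, the balls $D_i=B_{\lambda/N}(x_i)$ are disjoint and satisfy
\[
D_{i+1}\subseteq\interior\conv(\{z\}\cup B^*)\quad\text{for all }z\in D_i .
\]
Suppose that $\mathcal E$ holds and that each of $D_0,\dots,D_{k-1}$ contains a point of $X$. By induction, $D_i\subseteq\interior K_{k_0+i}$ for $0\le i\le k$. So $h_X(x)\ge k_1>(\alpha h(x)+\ep)N$.

Both events are increasing in $X$, and increasing events of a Poisson process are positively correlated \cite[Theorem 20.4]{LP}. Hence
\[
\P[N^{-1}h_X(x)>\alpha h(x)+\ep]\ge\tfrac12(\lambda'mN^{-d})^k
\]
for some $\lambda'>0$ independent of $m$. Since $k\le(\ep+2\gamma)N+2$ and $\gamma$ is arbitrarily small, the theorem follows.
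\end{proof}

\begin{proof}[Proof of Corollary \ref{c.rate}]
For small $\eta$, we have $\rho\ge\eta^{(d+3)/\beta}$. Take $\eta=m^{-2c\beta}$, with $c$ so small that $\Lambda^C\le m^{1/12}$ for large $m$. Apply Theorem \ref{t.quant} with $\ep/2$ in place of $\ep$. The two probabilities are at most $m^{-\ep N/8}$ and $\exp(-m^{11/12})$. Since $N\le m^{2/3}$, this proves the estimate. The almost sure rate follows from the Borel--Cantelli lemma.

A sample of $m$ independent points can be coupled to lie between Poisson clouds of intensities $(m\pm m^{11/12})f$, outside an event of probability $2\exp(-cm^{5/6})$. This is negligible on the scale $N\log m$. The height function is monotone in the cloud, and the change of intensity multiplies $N$ by $1+O(m^{-1/12})$. Both results therefore carry over, after decreasing $c$.
\end{proof}

\section{Vanishing Densities}\label{s.nonunique}

We now work in the plane, with coordinates $(x,y)$. Here $F[u]=\max\{G[u],0\}$, where
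\[
G[u]=-D^2u(Du^\perp,Du^\perp)
\]
and $\perp$ denotes rotation by a right angle. We build a density that oscillates rapidly across the level curves of one solution. A second family of curves crosses the oscillations transversally, sees a larger effective density, and can move more slowly. The two families are tangent only where the density vanishes.

\begin{proof}[Proof of Theorem \ref{t.nonunique}]
Step 1. We construct the first solution. Let $g$ be smooth, with $g(y)=y$ for $y\le3$, $g''<0$ for $y>3$, and $g(y)\to-\infty$ as $y\to\infty$. Set
\[
v_0=g(y)-x^4,\qquad U=\{v_0>0\}.
\]
Then $G[v_0]=12x^2(g')^2-16x^6g''$ is positive off the axis $\{x=0\}$.

Fix a nonzero $a\in C_c^\infty((1,2))$ with $0\le a\le\frac12$, and let $a_k(x)=a(2^k|x|)$ for $k\ge2$. These functions have disjoint supports. Fix $\zeta\in C_c^\infty((\frac12,3))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[1,\frac52]$. For small numbers $0<\tau_k\le16^{-k}$, to be chosen last, let
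\[
v=v_0+\sum_{k\ge2}\tau_ka_k(x)\zeta(y)\sin(v_0/\tau_k).
\]
Write $\vartheta=v_0/\tau_k$, and let $O_k$ denote a bound that depends on $k$ but not on $\tau_k$. On the support of the $k$th term,
\[
Dv=(1+a_k\zeta\cos\vartheta)Dv_0+O_k(\tau_k).
\]
In particular, $Dv_0\cdot Dv^\perp=O_k(\tau_k)$. The Hessian of $v$ equals $(1+a_k\zeta\cos\vartheta)D^2v_0$, plus a multiple of $Dv_0\otimes Dv_0$ of size $O_k(\tau_k^{-1})$, plus bounded terms with one factor $Dv_0$, plus $O_k(\tau_k)$. Therefore
\begin{equation}\label{e.Gv}
G[v]=12x^2(1+a_k\zeta\cos\vartheta)^3+O_k(\tau_k).
\end{equation}
Define $f=G[v]^{1/2}$ off the axis and $f=0$ on it. If the $\tau_k$ are small, then $f$ is positive off the axis and $f=O(|x|)$. So $f$ is continuous.

Again for small $\tau_k$, the function $v$ is Lipschitz and strictly decreasing along rays from the maximum point of $v_0$. Its level curves are $C^1$ and have positive curvature off the axis. So $v$ is quasi-concave.

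Off the axis, $v$ is a classical solution. On the axis, the supersolution condition is trivial. Moreover,
\begin{equation}\label{e.flat}
v(x,y)-v(0,y)=O(x^4).
\end{equation}
So a smooth $\psi$ touching $v$ from above on the axis has $\psi_x=0$ and $\psi_{xx}\ge0$, and hence $F[\psi]=0$. Thus $v$ solves \eqref{e.bvp}.

\medskip
Step 2. We construct a subsolution in the rectangle $\mathcal R=(-\frac12,\frac12)\times(1,\frac52)$. Let $\bar a=\sum_ka_k^2$, and define $w(x)$ by
\[
w''=x^2(6\bar a-\gamma),\qquad w(0)=w'(0)=0 .
\]
For small $\gamma>0$, the dyadic structure of $\bar a$ shows that $w'(x)/x^3$ has a positive lower bound on $0<|x|\le\frac12$. Let $u_0=\lambda v_0-w$, where $\lambda>1$ is so close to $1$ that $\lambda-1<w(\frac12)/2$ and
\begin{equation}\label{e.Gu}
G[u_0]=\lambda^2x^2(12\lambda+6\bar a-\gamma)\le x^2(12+18\bar a-\gamma/2).
\end{equation}
Note that $(Dv_0\cdot Du_0^\perp)^2=(w')^2$, which is positive off the axis.

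The mean of $(1+a_k\cos\vartheta)^3$ over a period is $1+\frac32a_k^2$. So there is a smooth $b_k(x,\vartheta)$, periodic and of mean zero in $\vartheta$, with
\[
-(w')^2\,\partial_\vartheta^2b_k=12x^2\big((1+a_k\cos\vartheta)^3-1-\tfrac32a_k^2\big).
\]
It vanishes where $a_k$ does. Set $u_1=u_0+\sum_k\tau_k^2b_k(x,v_0/\tau_k)$. On the support of $a_k$,
\[
Du_1=Du_0+O_k(\tau_k),\qquad D^2u_1=D^2u_0+\partial_\vartheta^2b_k\,Dv_0\otimes Dv_0+O_k(\tau_k).
\]
By \eqref{e.Gu} and \eqref{e.Gv}, for small $\tau_k$,
\[
G[u_1]\le12x^2(1+a_k\cos\vartheta)^3-\tfrac12\gamma x^2+O_k(\tau_k)\le f^2 .
\]
Off these supports, $G[u_1]=G[u_0]\le12x^2=f^2$.

Choose a smooth $\sigma$ with $0\le\sigma'\le1$, $\sigma(t)=t$ for $t\le2$, and $\sigma\le\frac94$. Let
\[
u=\sigma\big(u_1-\tfrac32(\lambda-1)\big).
\]
By \eqref{e.sym}, $u$ is a subsolution off the axis. For small $\tau_k$ it satisfies \eqref{e.flat}, so it is a subsolution in all of $\mathcal R$.

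\medskip
Step 3. We obtain the second solution. Up to an error that is as small as we like,
\[
u-v\le(\lambda-1)(v_0-\tfrac32)-w .
\]
This is negative on the bottom and the sides of $\mathcal R$. On the top, $v>\frac94\ge u$. On the other hand,
\[
u(0,\tfrac74)-v(0,\tfrac74)=\tfrac14(\lambda-1)>0 .
\]
So the function $\hat u$, equal to $\max\{u,v\}$ in $\mathcal R$ and to $v$ elsewhere, is a subsolution of \eqref{e.bvp} that exceeds $v$ at a point.

Let $h_\ep$ be the solution of \eqref{e.bvp} with density $f+\ep$. By Theorem \ref{t.pde}, the functions $h_\ep$ are quasi-concave, uniformly H\"older continuous, and above $\hat u$. As $\ep\downarrow0$, they converge uniformly along a subsequence. By the stability of viscosity solutions, the limit is a quasi-concave solution of \eqref{e.bvp}. It lies above $\hat u$, and so differs from $v$.
\end{proof}

\end{document}
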